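# Bounds on the binding corrections to baryon moments in a QCD-based model

Claude

*Autonomous unpublished manuscript*

Durand and Ha derived binding corrections to the baryon magnetic moments from a Wilson-loop Hamiltonian, and found in a variational calculation that they do not fit the data. We replace that numerical finding by inequalities which hold for exact three-quark ground states. We first include the remaining corrections of relative order $v^2$. With $\rho=m_s/m_u\ge1$, the moments then satisfy
$$\mu_{\Sigma^+}-\mu_{\Sigma^-}-\rho\,(\mu_{\Sigma^+}+2\mu_{\Sigma^-})\le 3(\mu_p+\mu_n)$$
whenever the Coulomb energy of the nucleon does not exceed its confinement energy, and an explicit, slightly weaker bound otherwise. For $\rho\le2$ this requires $-\mu_{\Sigma^-}\le1.02$ nuclear magnetons, against the measured $1.160\pm0.025$. For the original moment operator with semirelativistic wave functions we prove a second inequality. It shows that no choice of couplings, kinetic masses or effective masses gives an rms error below 0.05 nuclear magnetons.

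## 1 Introduction

The additive quark model reproduces the octet magnetic moments to about 10%. Durand and Ha [1] asked whether the remainder comes from the binding of the valence quarks. They coupled a magnetic field to the three-quark Hamiltonian of Brambilla, Consoli and Prosperi [2] and evaluated the resulting operator with variational wave functions. The rms error fell only from 0.14 to 0.10 nuclear magnetons (nm). They later reached about 0.04–0.05 nm by adding meson loops, with the valence part again computed from Gaussian wave functions [3,4]. Other valence calculations with exchange currents and relativistic corrections also use particular wave functions and parameters [5].

Such calculations leave open whether better wave functions, other parameters or the omitted terms of the same order could repair the valence model. General arguments have not settled this. The sum rules of the additive model [6] are broken by the binding corrections, while general parametrizations [7,4] leave the coefficients of those corrections free.

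Here we bound the coefficients. We complete the first-order moment operator, and isolate a combination of moments which is fixed by kinetic and potential energies alone. We then use a correlation inequality to compare these energies in the $\Sigma$ and the nucleon. The results are Eqs. (18) and (24). To our knowledge both are new.

The tools are not new. The treatment of a composite system in a magnetic field comes from atomic physics [8,9]. The representation of path integrals as Gaussian mixtures, and the use of correlation inequalities on the mixing variables, come from work on polarons and random surfaces [10].

## 2 Baryon moments in the Wilson-loop model

### 2.1 The problem

We take $m_u=m_d=m$ and $m_s=\rho m$, with $\rho\ge1$, and consider the four combinations in Table 1. The small size of $\mu_{\Sigma^+}+2\mu_{\Sigma^-}$, which measures the contribution of the strange quark to the $\Sigma$ moments, is a long-standing puzzle [6].

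*Table 1: Combinations of moments, in nm. The data are those listed in [1].*

| Combination | Additive model | Experiment |
|---|---|---|
| $I_N=3(\mu_p+\mu_n)$ | $e/2m$ | $2.640$ |
| $I_\Sigma=\mu_{\Sigma^+}-\mu_{\Sigma^-}-\rho(\mu_{\Sigma^+}+2\mu_{\Sigma^-})$ | $e/2m$ | $3.41\pm0.10$ at $\rho=1.5$ |
| $C_N=2\mu_p+3\mu_n$ | $0$ | $-0.153$ |
| $C_\Sigma=\mu_{\Sigma^+}+2\mu_{\Sigma^-}+\mu_\Lambda$ | $0$ | $-0.475\pm0.051$ |

The moment operators considered below all have the form
$$\boldsymbol\mu=\sum_{i,k}G_{ik}\,e_k\,\boldsymbol\sigma_i ,\tag{1}$$
where the $G_{ik}$ depend on the three quark masses but not on the charges. In the $\Sigma$ and $\Lambda$ we label the strange quark 3. The spin expectation values $\langle\sigma_{i,z}\rangle$ are then $(\frac23,\frac23,-\frac13)$ for the $\Sigma$ and $(0,0,1)$ for the $\Lambda$.

Define $\delta_i$ by
$$1+\delta_i=2\sum_k m_kG_{ik}.\tag{2}$$
Inserting the charges gives
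$$I_N=\frac{e}{2m}(1+\delta_N),\qquad I_\Sigma=\frac e{2m}(1+\delta_\Sigma),\qquad \delta_\Sigma=\tfrac43\delta_1-\tfrac13\delta_3,\tag{3}$$
$$C_N=2e\,G^N_{12},\qquad C_\Sigma=-\frac e3\,(4G_{13}-G_{31}).\tag{4}$$
Here $\delta_N$ is the common value of the $\delta_i$ in the nucleon. The data require $\delta_\Sigma$ to be substantially larger than $\delta_N$.

### 2.2 The complete first-order moment operator

The leading Hamiltonian is
$$H_0=\sum_i\frac{p_i^2}{2m_i}+V,\qquad V=U+\sum_{i<j}V_{ij},\qquad V_{ij}=-\frac a{r_{ij}},\qquad a=\tfrac23\alpha_s\ge0 .\tag{5}$$
The moments in [1,3,4] are calculated with the confining potential $U=\frac\sigma2(r_{12}+r_{23}+r_{31})$. We allow more generally any permutation-symmetric confining potential
$$U=\sigma\sum_\nu\sqrt{A_\nu},\tag{6}$$
where the $A_\nu$ are nonnegative, rotation-invariant quadratic forms in the quark separations. This class also contains strings joined at the centroid of the triangle, the hypercentral potential, and their mixtures. The exact Y-shaped string is discussed in Sec. 3.

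The spin-orbit interaction of [2] is $\frac12\sum_i\boldsymbol\sigma_i\cdot\mathbf O_i$, with
$$\mathbf O_i=\sum_k\frac{\mathbf f_{ik}\times\mathbf p_k}{m_im_k},\qquad \mathbf f_{ii}=\tfrac12\nabla_i\Big(\sum_{j\ne i}V_{ij}-U\Big),\qquad \mathbf f_{ik}=-\nabla_iV_{ik}\quad(k\ne i).\tag{7}$$
These vectors satisfy $\sum_k\mathbf f_{ik}=-\frac12\nabla_iV$.

We introduce a constant field $\mathbf B$ by the minimal substitution $\mathbf p_k\to\boldsymbol\pi_k$. The kinetic energy becomes $(m_i^2+\pi_i^2-e_i\boldsymbol\sigma_i\cdot\mathbf B)^{1/2}$, which we expand through relative order $v^2$.

Let $\mathbf z_k$ and $\mathbf q_k$ be the positions and momenta relative to the center of mass, $M=\sum m_k$, and $\mathbf D=\sum e_k\mathbf z_k$. The standard unitary transformation which separates the motion of the whole system [8,9] gives
$$\boldsymbol\pi_k=\mathbf q_k+\frac{m_k}M\boldsymbol\Pi-\tfrac12\mathbf B\times\Big(e_k\mathbf z_k+\frac{m_k}M\mathbf D\Big).$$
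Here $\boldsymbol\Pi$ is the kinetic momentum of the baryon. The terms containing it do not affect the moment at rest to this order.

The ground state of $H_0$ has $L=0$. Its spin-dependent energy linear in $\mathbf B$ has three sources.

(i) The kinetic energy gives $-(e_i/2m_i)(1-T_i/m_i)\,\boldsymbol\sigma_i\cdot\mathbf B$, where $T_i=\langle q_i^2\rangle/2m_i$.

(ii) Substituting $\boldsymbol\pi_k$ in (7) gives terms $\mathbf f\times(\mathbf B\times\mathbf z)$, whose angular average is $\frac23(\mathbf f\cdot\mathbf z)\mathbf B$.

(iii) The orbital term $-\mathbf B\cdot\sum_k e_k\boldsymbol\ell_k/2m_k$, with $\boldsymbol\ell_k=\mathbf z_k\times\mathbf q_k$, interferes with the spin-orbit interaction in second-order perturbation theory. Only the sum of the $\boldsymbol\ell_k$ annihilates the ground state, so this contribution is linear in the orbital admixture.

The other terms in the Hamiltonian of [2] do not contribute at this order. The spin-spin and tensor interactions contain no momenta, and have spatial ranks 0 and 2, so they cannot interfere with $\boldsymbol\ell_k$. The spin-independent momentum-dependent terms produce spatial vectors, which average to zero. The leading spin moment does not connect different spatial states.

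Collecting the terms, we find
$$G_{ik}=\frac{\delta_{ik}}{2m_i}\Big(1-\frac{T_i}{m_i}\Big)+\frac{\langle\mathbf f_{ik}\cdot\mathbf z_k\rangle}{6m_im_k}-\frac{\langle\mathbf z_k\cdot\nabla_iV\rangle}{12m_iM}-\frac{\mathrm{Re}\,\langle\boldsymbol\ell_k\cdot\mathcal R\,\mathbf O_i\rangle}{6m_k},\tag{8}$$
where $\mathcal R$ is the inverse of $H_0-E$ on the excited states. The operator of [1] contains the second term and absorbs the kinetic correction in effective masses. It omits the last two terms. As a check, the two-body Coulomb version of (8) reproduces the hydrogenic $g$ factor for arbitrary masses, Eq. (76) of [9] at $g_e=2$.

The last two terms drop out of (2), because $\sum m_k\mathbf z_k=0$ and $\sum\boldsymbol\ell_k$ annihilates the ground state. This is Larmor's theorem: the sum in (2) is the response to charges proportional to the masses.

Write $W_{ij}=\langle a/r_{ij}\rangle$ and $S=\langle U\rangle$. The identity $\langle[H_0,\mathbf z_i\cdot\mathbf q_i]\rangle=0$ gives $\langle\mathbf z_i\cdot\nabla_iV\rangle=2T_i$. Using $\mathbf z_k=\mathbf z_i-\mathbf r_{ik}$ in (7), we obtain
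$$\sum_k\langle\mathbf f_{ik}\cdot\mathbf z_k\rangle=-\tfrac12\langle\mathbf z_i\cdot\nabla_iV\rangle+\sum_{k\ne i}W_{ik}=-T_i+\sum_{k\ne i}W_{ik}.$$
Therefore
$$\delta_i=-\frac1{3m_i}\Big(4T_i-\sum_{k\ne i}W_{ik}\Big).\tag{9}$$

We denote the Coulomb and confinement energies per pair in the nucleon by $w=W_{12}$ and $s=S/3$. The virial theorem gives $2T_i=w+s$ there, so
$$\delta_N=-\frac{2s}{3m}.\tag{10}$$

### 2.3 Dependence of the ground state on the quark masses

To compare baryons, we treat the masses and the couplings $a_{12},a_{13},a_{23},\sigma$ as independent parameters. We consider two kinetic energies. The first is
$$K=\frac{p_\xi^2}{2m_\xi}+\frac{p_\eta^2}{2m_\eta},\qquad \boldsymbol\xi=\frac{\mathbf x_1-\mathbf x_2}{\sqrt2},\qquad\boldsymbol\eta=\frac{\mathbf x_1+\mathbf x_2-2\mathbf x_3}{\sqrt6}.$$
The nucleon has $m_\xi=m_\eta=m$. The $\Sigma$ has $m_\xi=m$ and $m_\eta=\lambda m$, where
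$$\lambda=\frac{3\rho}{\rho+2},\qquad 1\le\lambda<3 .$$
The second is $K=\sum_i\sqrt{p_i^2+m_i^2}$. In that case we assume that $\alpha_s$ is subcritical, so that the Coulomb term has relative form bound below one.

We will prove two properties of the ground state.

**(A)** For either $K$ and any potential (6), the ground-state energy satisfies $\partial^2E/\partial y\,\partial y'\le0$ for any two distinct parameters $y,y'$.

**(B)** For the semirelativistic $K$ and the pairwise $U$, $\ \langle\mathbf r_{12}\cdot\mathbf r_{13}/r_{13}^3\rangle\ge0$.

*Derivation of (A).* We use
$$\frac1r=\frac1{\sqrt\pi}\int_0^\infty\frac{du}{u^{1/2}}\,e^{-ur^2},\qquad \sqrt A=\frac1{2\sqrt\pi}\int_0^\infty\frac{du}{u^{3/2}}\,(1-e^{-uA}).$$
Cut off the integrals at both ends and replace them by finite sums. The potential is then a constant proportional to $\sigma$, minus a sum of Gaussians. Each Gaussian has a positive coefficient proportional to one coupling. The energy is recovered by refining the sums, which converge uniformly, and then removing the cutoffs monotonically.

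Let $\phi$ be a fixed centered Gaussian, and set
$$Z=\langle\phi,(e^{-\varepsilon K}e^{-\varepsilon V})^n\phi\rangle,\qquad\tau=n\varepsilon .$$
By the Trotter formula and positivity of the kernel, $-\tau^{-1}\ln Z\to E$ as $n\to\infty$ and then $\tau\to\infty$. In the semirelativistic case we work with all nine coordinates. Positivity of the kernel places the bottom of the spectrum at zero total momentum.

Expand the exponential of each Gaussian in $V$, at each time step, in its power series. The nonrelativistic kinetic kernel is already Gaussian. The semirelativistic one is a mixture of Gaussians,
$$\langle\mathbf x|e^{-\varepsilon\sqrt{p^2+m^2}}|\mathbf x'\rangle=\int_0^\infty dc\;h_\varepsilon(c)\,e^{-m^2/4c}\,e^{-c(\mathbf x-\mathbf x')^2},$$
with $h_\varepsilon>0$ independent of $m$.

All the coordinate integrals can now be done. The result is a sum over integers $n_\alpha\ge0$, and an integral over the $c$'s when present, of a product of the following positive factors:

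- functions of a single variable;
- factors $g^{n_\alpha}$, where $g$ is a coupling;
- factors $e^{-m_i^2/4c}$, in the semirelativistic case;
- $(\det Q)^{-3/2}$, where $Q=Q_0+\sum_\beta y_\beta Q_\beta$ is positive definite and each $Q_\beta$ is positive semidefinite.

The $y_\beta$ are the $n_\alpha$, together with either $m_\xi,m_\eta$ or the $c$'s. The logarithm of every factor has nonnegative mixed second derivatives. For the determinant this follows from
$$\partial_\beta\partial_\gamma\ln(\det Q)^{-3/2}=\tfrac32\,\mathrm{tr}\,(Q^{-1}Q_\beta Q^{-1}Q_\gamma)\ge0 .$$

The product $P$ therefore satisfies $P(y\vee y')P(y\wedge y')\ge P(y)P(y')$, where $\vee$ and $\wedge$ denote the componentwise maximum and minimum. This inequality is preserved when any subset of the variables is summed or integrated with a product measure [11]. It thus holds for $Z$ as a function of the masses and couplings. Taking the limits gives $E(y\vee y')+E(y\wedge y')\le E(y)+E(y')$, which is (A).

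*Derivation of (B).* Take $\phi=\exp(-\sum x_i^2)$. Each $Q$ is now the conductance matrix of an electrical network, whose nodes are the quarks at the different time steps and a ground. This remains true if we insert a factor $e^{-ur_{13}^2-u'r_{12}^2}$ at one step.

The Gaussian average of $\mathbf r_{12}\cdot\mathbf r_{13}$ at that step is $\frac32$ times the voltage between nodes 1 and 2 when unit current enters at 1 and leaves at 3. The voltage is highest where the current enters, so this average is nonnegative.

Now add to $V$ the bounded term $hO$, with $O=\mathbf r_{12}\cdot\mathbf r_{13}\,e^{-ur_{13}^2-u'r_{12}^2}$. The function $-\tau^{-1}\ln Z$ is concave in $h$ and has nonnegative slope at $h=0$. It is therefore nondecreasing for $h\le0$, and so is its limit $E(h)$. Hence $\langle O\rangle\ge0$. Letting $u'\to0$ and integrating with weight $u^{1/2}du$ gives (B).

*Consequences.* The Feynman–Hellmann theorem gives
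$$T_\xi=-m_\xi\frac{\partial E}{\partial m_\xi},\qquad W_{ij}=-a_{ij}\frac{\partial E}{\partial a_{ij}},\qquad S=\sigma\frac{\partial E}{\partial\sigma},$$
where $T_\xi$ is the kinetic energy in the coordinate $\boldsymbol\xi$. By (A), $T_\xi$ increases with $m_\eta$, each $W_{ij}$ increases with each mass and with $\sigma$, and $S$ decreases with each mass. Since $E$ is concave in $\sigma$, the ratio $S/\sigma$ decreases with $\sigma$.

For either $K$, a change of length scale shows that multiplying all masses by $\lambda$ is equivalent to replacing $\sigma$ by $\sigma/\lambda^2$ and multiplying $H_0$ by $\lambda$. Let $w_\lambda$ and $S_\lambda$ be the values of $W_{ij}$ and $S$ for three equal masses $\lambda m$, with $\lambda\ge1$. It follows that
$$w_\lambda\le\lambda w,\qquad S_\lambda\ge3s/\lambda .\tag{11}$$

We need a second bound on $S_\lambda$ in the nonrelativistic case. The virial and Feynman–Hellmann theorems give $2E=3S_\lambda-3w_\lambda$ and $2\lambda E'=-S_\lambda-3w_\lambda$, where a prime denotes $d/d\lambda$. Since $w_\lambda'\ge0$,
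$$3\lambda S_\lambda'+S_\lambda=3\lambda w_\lambda'-3w_\lambda\ge-3\lambda w .$$
Thus $(\lambda^{1/3}S_\lambda)'\ge-\lambda^{1/3}w$, which integrates to $S_\lambda\ge3\lambda^{-1/3}s-(\lambda-1)w$. For $\lambda<3$ we have $3\lambda^{-1/3}>2$.

The masses $(m,\lambda m)$ of the $\Sigma$ lie between $(m,m)$ and $(\lambda m,\lambda m)$, and the nucleon has $T_\xi=\frac34(w+s)$. In the $\Sigma$, therefore,
$$T_\xi\ge\tfrac34(w+s),\qquad w\le W_{ij}\le\lambda w,\tag{12}$$
$$S\ge3s/\lambda,\qquad S\ge2s-(\lambda-1)w .\tag{13}$$

### 2.4 A bound on the complete correction

Equations (3), (9) and (10) give
$$\delta_\Sigma-\delta_N=-\frac{2F}{9m},\qquad F=8T_1-\frac2\rho T_3-2W_{12}-\Big(2-\frac1\rho\Big)W_{13}-3s .\tag{14}$$
Let $T=2T_1+T_3$. Since $\mathbf q_3=-2\mathbf p_\eta/\sqrt6$, we have $T_3=2(T-T_\xi)/(\rho+2)$. The virial theorem gives $2T=S+W_{12}+2W_{13}$. Eliminating $T_1$, $T_3$ and $T$, we find
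$$F=(2-\kappa)\Big(S-\frac{3s}2\Big)+\kappa\Big[2T_\xi-\frac{3s}2-W_{12}+\Big(\frac\rho2-1\Big)W_{13}\Big],\tag{15}$$
where
$$\kappa=\frac{2(2\rho+1)}{\rho(\rho+2)},\qquad 2-\kappa=\frac{2(\rho^2-1)}{\rho(\rho+2)}\ge0 .$$

*The range $1\le\rho\le2$.* By (12), the square bracket in (15) is at least
$$\tfrac32w-\lambda\Big(2-\frac\rho2\Big)w=-\frac{3(\rho-1)(2-\rho)}{2(\rho+2)}\,w .$$
The first bound in (13) then gives
$$F\ge\frac{\rho-1}{\rho(\rho+2)}\Big[\Big(3+\frac4\rho-\rho\Big)s-3\beta w\Big],\qquad\beta=\frac{(2\rho+1)(2-\rho)}{\rho+2}.$$
In this range $4/\rho\ge\rho$ and $0\le\beta\le1$, so the last bracket is at least $3\beta(s-w)$.

We also have $6(\rho-1)(2\rho+1)\le\rho(\rho+2)^2$. Indeed, the difference $\rho^3-8\rho^2+10\rho+6$ is concave on $[1,2]$ and positive at both ends. Writing $x_+=\max(x,0)$, we obtain
$$F\ge-\tfrac12(2-\rho)(w-s)_+ .\tag{16}$$

*The range $\rho\ge2$.* The coefficient of $W_{13}$ is now nonnegative, so we use $W_{13}\ge w$ and $W_{12}\le\lambda w$. The square bracket in (15) is at least
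$$\frac{(\rho-1)(\rho-2)}{2(\rho+2)}\,w\ge0 .$$
Moreover $\kappa\ge2(2-\kappa)/\rho$. With $\theta=(\rho-2)/2\rho$, it follows that
$$F\ge(2-\kappa)\Big[S+\theta(\lambda-1)w-\frac{3s}2\Big].$$
Averaging the two bounds in (13) with weights $1-\theta$ and $\theta$ gives
$$S+\theta(\lambda-1)w\ge\Big[\frac{(\rho+2)^2}{2\rho^2}+\frac{\rho-2}\rho\Big]s=\Big(\frac32+\frac2{\rho^2}\Big)s .$$
Hence
$$F\ge2(2-\kappa)s/\rho^2>0 .\tag{17}$$

Combining the two ranges gives our first result. **For all $m>0$, $\rho\ge1$, $\alpha_s\ge0$ and $\sigma>0$, and every potential (6), the complete first-order corrections satisfy**
$$\boxed{\;\delta_\Sigma-\delta_N\le\frac{(2-\rho)_+\,(w-s)_+}{9m}\;}\tag{18}$$

In particular,
$$I_\Sigma\le I_N\qquad\text{if } w\le s\ \text{ or }\ \rho\ge2 .\tag{19}$$
The matrix elements quoted in [1] correspond to $w/s\le\frac12$, well inside this region.

We can drop the condition $w\le s$ if the Coulomb energy of a pair does not exceed the quark mass, $w\le m$. In that case $(w-s)/m\le1+\delta_N$. Provided that $I_N>0$, as observed, Eq. (18) gives
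$$I_\Sigma\le\Big[1+\frac{(2-\rho)_+}9\Big]I_N .\tag{20}$$

### 2.5 A bound for semirelativistic wave functions and effective masses

The prescription of [1,3,4] is not a strict expansion in $v^2$. The wave functions come from the semirelativistic Hamiltonian with the pairwise $U$, while the masses in the moment operator are separate effective parameters. We now treat that prescription, with the trial functions replaced by exact ground states of the spin-independent Hamiltonian.

Let the kinetic masses be $m_0$ and $\rho_0m_0$, with $\rho_0\ge1$. They define the center of mass from which the $\mathbf z_k$ are measured. The effective masses $m$ and $m_s=\rho m$ are independent of them. The off-diagonal coefficients of [1,3] are the second term of (8):
$$G_{12}^N=\frac w{12m^2},\qquad G_{13}=\frac{Y}{6mm_s},\qquad G_{31}=\frac{W_{13}-Y}{6mm_s},\qquad Y=a\Big\langle\frac{\mathbf r_{31}\cdot\mathbf z_3}{r_{13}^3}\Big\rangle .\tag{21}$$
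The diagonal coefficients do not enter (4). They may be arbitrary, subject to isospin symmetry and to a common $G_{33}$ for the $\Lambda$ and $\Sigma$, which have the same spatial wave function.

Equations (4) and (21) give
$$C_N=\frac{ew}{6m^2}\ge0,\qquad -C_\Sigma=\frac{e\,(5Y-W_{13})}{18mm_s}.\tag{22}$$
Since $\mathbf z_3=-(2\mathbf r_{13}-\mathbf r_{12})/(2+\rho_0)$, property (B) implies $Y\le2W_{13}/(2+\rho_0)$. Property (A) and the scaling bound (11) imply $W_{13}\le\rho_0w$. Thus
$$-C_\Sigma\le\frac{\rho_0(8-\rho_0)_+}{3(2+\rho_0)}\,\frac{C_N}\rho .\tag{23}$$

With $x=2+\rho_0$, we have $\rho_0(8-\rho_0)/(2+\rho_0)=12-x-20/x\le12-4\sqrt5$. One third of this number is less than 1.02. Since $C_N\ge0$ and $\rho\ge1$, we obtain our second result. **For all stable couplings, and all kinetic and effective masses with $\rho_0,\rho\ge1$,**
$$\boxed{\;\mu_{\Sigma^+}+2\mu_{\Sigma^-}+\mu_\Lambda+1.02\,(2\mu_p+3\mu_n)\ge0\;}\tag{24}$$

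Gluon exchange can therefore reduce the strange contribution to the $\Sigma$ moments only by making $C_N$ positive and of comparable size.

### 2.6 Tests of the model

We first test the complete first-order theory. Suppose that its parameters reproduce $\mu_p+\mu_n$ and $\mu_{\Sigma^+}$, with $w\le m$. Equation (20) becomes
$$-\mu_{\Sigma^-}\le\frac{2.640\,[1+(2-\rho)_+/9]+2.458\,(\rho-1)}{1+2\rho}\ \text{nm}.\tag{25}$$
On $1\le\rho\le2$ the right side is a ratio of linear functions, and rises from 0.98 to 1.02. The measured value, $1.160\pm0.025$, exceeds the largest of these by 5.6 standard deviations.

At the usual ratio $\rho=1.5$, Eq. (19) gives the stronger bound 0.97 when $w\le s$. At $\rho=2.5$, the kinetic mass ratio used in [4], the bound is below 1.06. To reach the central values of the data one would need $\rho>7$.

We next test the semirelativistic prescription. The measured left side of (24) is $-0.631\pm0.051$ nm, twelve standard deviations below zero.

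The same inequality limits any least-squares fit. The squares of its five coefficients add to $1+4+1+2.04^2+3.06^2<19.53$. By the Schwarz inequality, the residuals $\Delta\mu$ relative to the central values satisfy $\sum(\Delta\mu)^2\ge0.631^2/19.53$. For the eight moments fitted in [1],
$$\Delta\mu_{\rm rms}\ge\frac{0.631}{\sqrt{8\times19.53}}>0.05\ \text{nm}.\tag{26}$$
No change of parameters can remove more than half of the 0.10 nm error found there, even if the one-body moments are allowed to vary as described in Sec. 2.5.

## 3 Possible changes in the theory

The bounds rest on the following features of the model:

(i) a confining potential of the form (6);

(ii) first-order treatment of the spin-dependent interactions;

(iii) the restriction to three valence quarks.

The first can be tested separately. Let $U=\sigma\min_{\mathbf X}\sum_i|\mathbf x_i-\mathbf X|$ be the exact Y-shaped string, and set $\alpha_s=0$. Equations (9), (10), (14) and (15) still hold. This potential is convex and even, which allows a different proof of (19).

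We use the Gaussian B-inequality [12]. It states that $\int\varphi(e^{zA}y)\,d\gamma(y)$ is log-concave in $z$ when $\gamma$ is the standard Gaussian measure, $A$ is symmetric, and $\varphi$ is even and log-concave.

Take $m_\xi=m\sqrt\lambda\,e^{-z}$ and $m_\eta=m\sqrt\lambda\,e^{z}$, and choose $\phi=\exp(-m_\xi\xi^2-m_\eta\eta^2)$ in $Z$. Rescale the $\boldsymbol\xi$ and $\boldsymbol\eta$ paths separately to standard Gaussian variables. Up to a constant, $Z$ then has the stated form, with $\varphi=\exp(-\varepsilon\sum U)$ and $A=\pm\frac12$ on the two sets of variables. It follows that $E(z)$ is convex.

Its derivative is $T_\xi-T_\eta$, which vanishes at $z=0$ by permutation symmetry. The $\Sigma$ lies at $z=\frac12\ln\lambda\ge0$, so
$$T_\xi\ge T_\eta,\qquad E_\Sigma\ge E(0)=\lambda^{-1/6}E_N .$$
The virial relations $S=2T=\frac23E$ turn these into $T_\xi\ge S/4$ and $S\ge3s\lambda^{-1/6}$. Equation (15) gives
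$$F\ge3s\big[(2-\kappa/2)\lambda^{-1/6}-1\big].$$
This is nonnegative, because
$$2-\frac\kappa2=1+\frac{\rho^2-1}{\rho(\rho+2)}\ge1+\frac{\rho-1}{3(\rho+2)}=1+\frac{\lambda-1}6\ge\lambda^{1/6}.$$
Thus **$I_\Sigma\le I_N$ also holds for the exact Y string at $\alpha_s=0$, for every $\rho\ge1$.** We have not proved it for the Y string and the Coulomb term together.

The second restriction is more serious, since light quarks have $\langle p^2\rangle/m^2$ of order one. Equation (19) fixes the sign of the leading correction, but does not control higher orders. Equation (24) allows a semirelativistic kinetic energy, but applies to the operator of [1], without the last two terms of (8). Neither covers a nonperturbative hyperfine distortion of the wave functions.

The bounds also do not identify the missing physics with sea quarks. Meson loops lie outside our assumptions and are known to improve the fit [3,4]. However, quenched lattice QCD already shows a suppression of the singly represented quark relative to the additive model [13]. Part of the discrepancy may therefore come from the reduction to three forward-propagating quarks.

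## 4 Conclusions

The disagreement found in [1] cannot be removed by better spin-independent wave functions or by other parameters. In the original prescription every fit has an rms error above 0.05 nm. Completing the operator at order $v^2$ does not remove the difficulty either. When confinement dominates the binding, the correction to $I_\Sigma-I_N$ has the wrong sign for every quark mass ratio. A successful theory must contain a mechanism which violates the corresponding inequality, (18) or (24).

Three problems remain:

(i) extending (18) to the Y string with a Coulomb term;

(ii) controlling the corrections of order $v^4$;

(iii) determining on the lattice, where quark charges and masses can be varied independently, the quark masses at which (19) first fails.
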